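\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{mythm}{Theorem}

\def\lr#1{\langle#1\rangle}
\def\ov#1{\overline{#1}}
\def\be{\beta}
\def\ga{\gamma}
\def\ka{\kappa}
\def\hb{\hbar}
\def\Ga{\Gamma}
\def\Th{\Theta}
\def\bE{\mathbb E}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\J{\mathcal J}
\def\cM{\mathcal M}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\M{\mathfrak M}
\def\fO{\mathfrak O}
\def\pt{\textnormal{pt}}
\def\ev{\textnormal{ev}}
\def\tr{\textnormal{tr}}
\def\DR{\textnormal{DR}}
\def\Pf{\noindent{\it Proof:} }
\def\Rmk{\noindent{\it Remark:} }
\def\done{\hfill$\Box$}
\begin{document}

\title{Osculating Curves of Genus One and Two\\ on Del Pezzo Surfaces}
\author{Claude}
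\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We count the curves of genus~$1$ and~$2$, in any class on a del Pezzo surface, that have
maximal contact with a general smooth germ. Such counts were previously known in genus~$0$.
For the plane, the answers are explicit expressions in the series $\sum (3d)!\,q^d/d!^3$
and its derivatives. A bound on the contact of singular curves with a general germ
identifies the counts with relative Gromov-Witten invariants. We relate the latter to
descendants of a point by degeneration and solve the resulting equations by Lagrange
inversion. The solution is valid in every genus and, for the plane, always lies in one
finitely generated ring. Its enumerative meaning is established here up to genus~$2$.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Osculating Curves in the Plane}

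A general germ $\ga$ of a smooth plane curve has one tangent line, one conic with $5$-point
contact~\cite{Ca}, and one cubic with $9$-point contact. Finding these curves is a linear
problem. It is no longer linear once the genus is prescribed. Irreducible plane curves of
degree~$d$ and geometric genus~$g$ depend on $3d\!-\!1\!+\!g$ parameters, and one can ask for the
number $T_{g,d}$ of those that have a branch meeting $\ga$ to this order. Such curves are
said to \textsf{osculate}~$\ga$.

The numbers $T_{0,d}=1,1,4,26,217,\ldots$ arise in symplectic topology as counts of curves with
a local tangency constraint~\cite{CM}. They were computed by McDuff and Siegel~\cite{McS}
and, in the algebraic setting, by Muratore~\cite{Mu}. To our knowledge, no formula was
available for any fixed positive genus. In genus~$1$ the answer is as follows. Let
\begin{equation}\label{IJ_e}
I=\sum_{d=0}^{\infty}\frac{(3d)!}{d!^3}q^d,\qquad
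J=\sum_{d=0}^{\infty}\frac{(3d\!+\!1)!}{d!^3}q^d,\qquad
Q=q\exp\bigg(\sum_{d=1}^{\infty}\frac{(3d)!}{d!^3}\frac{q^d}{d}\bigg).
\end{equation}

\begin{mythm}\label{plane_thm}
A general germ in $\P^2$ is osculated by finitely many curves of degree~$d$ and genus~$1$.
Each of them is smooth at the point of contact and counts with multiplicity~$1$, and
\begin{equation}\label{plane_e}
\sum_{d=1}^{\infty}T_{1,d}\,Q^d
=\frac{J}{72}\bigg(1+\frac{3}{I^2}-\frac{4(1\!-\!27q)J}{I}\bigg)
=Q^3+39Q^4+1089Q^5+\ldots
\end{equation}
\end{mythm}

This is a special case of Theorem~\ref{main_thm}, which covers all del Pezzo surfaces and
also genus~$2$. The latter gives, for example, $T_{2,4}=14$ and $T_{2,5}=1691$.

\subsection{Counting Curves with a Contact Condition}

Throughout, $S$ is a smooth complex del Pezzo surface, $c_1=c_1(S)$, and $|\be|=c_1\cdot\be$
for a curve class~$\be$. Let $\ga$ be a smooth germ at a point $p\in S$, with equation $F=0$.
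If $f\!:C\to S$ is a nonconstant map from a smooth curve and $f(y)=p$, the \textsf{contact} of $f$
at~$y$ is the order of vanishing of $f^*F$ at~$y$. For $g\ge0$ and an effective class $\be\neq0$
such that
$$n\equiv|\be|-1+g\ge1,$$
let $\fO_{g,\be}(\ga)\subset\M_{g,1}(S,\be)$ be the scheme of triples $(C,y,f)$ such that $C$
is smooth and connected, $f$ is birational onto its image, $f(y)=p$, and $f^*F$ vanishes to
order at least~$n$ at~$y$. When this scheme is finite for general~$\ga$, we denote its length
by~$T_{g,\be}$.

Three methods are available in genus~$0$. McDuff and Siegel~\cite{McS} push point constraints
together and reduce the symplectic counts to Gromov-Witten invariants of blowups.
Muratore~\cite{Mu} applies Gathmann's recursion~\cite{Ga} to homogeneous targets.
Mikhalkin and Siegel~\cite{MiS} stretch the neck along an ellipsoid. The last two methods
express the counts through the descendants $\tau_k(\pt)$ and are the closest to ours.
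In arbitrary genus, Caporaso and Harris~\cite{CH} count plane curves with prescribed contact
with a line, but such contact cannot exceed the degree.

We extend $\ga$ to a smooth curve $D\subset S$ of large genus. The expected value of $T_{g,\be}$
is then a relative GW-invariant $N_{g,\be}$ of $(S,D)$; see~\eqref{reldfn_e}.
Positive genus creates two difficulties. First, a limit of maps of genus~$g$ can be a curve of
lower genus that passes through $p$ several times, and the conditions imposed on its branches
need not be independent. Lemma~\ref{contact_lmm} bounds the total contact of such a curve. It
differentiates the curve as the germ moves, in the manner of Ein-Lazarsfeld~\cite{EL} and
Xu~\cite{Xu}, and implies that $T_{g,\be}=N_{g,\be}$ for $g\le2$.

Second, the relation between descendants and contact conditions acquires loops and Hodge
integrals. We derive it by degeneration to the normal cone of~$D$, following Maulik and
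Pandharipande~\cite{MP}; it is an analogue of the completed cycles formula of~\cite{OP}.
The Hodge integrals that appear were determined by Buryak~\cite{Bu}. In each genus, only
boundedly many strands of a degeneration graph carry genus or close a loop, while the number
of the remaining strands is arbitrary. Cutting a graph at a distinguished vertex and summing
the remaining strands by a residue identity is a device used in \cite[Section~2]{Z} for genus~$1$
localization graphs. Here the summation is done by Lemmas~\ref{legendre_lmm}
and~\ref{lagrange_lmm}.

\subsection{Formulas for Del Pezzo Surfaces}\label{dP_subs}

Let $\Lambda$ be the $\Q$-algebra spanned by the symbols $e^{\be}$ with $\be$ effective.
We write $\lr{\ldots}_g$ for the sum of the connected genus~$g$ GW-invariants of $S$ weighted
by~$e^{\be}$, $(\cdot,\cdot)$ for the Poincar\'e pairing, and $*$ for the small quantum product.
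Define $H^*(S;\Lambda)$-valued series $P$ and scalar series $\rho,s,z$ in $x^{-1}$ by
\begin{gather}
(P,\alpha)=\frac{(\pt,\alpha)}{x}+\sum_{k=1}^{\infty}\frac{k!\,\lr{\tau_{k-1}(\pt),\alpha}_0}{x^{k+1}}
\qquad\forall\,\alpha\in H^*(S),\qquad \rho=(P,1),\qquad s=\frac1\rho,\label{Pdfn_e}\\
z=x\exp\bigg(-\sum_{k=0}^{\infty}\frac{(k\!+\!1)!\,\lr{\tau_k(\pt)}_0}{x^{k+2}}\bigg).\label{mirmap_e}
\end{gather}
Primes and $\partial$ will denote $d/dx$. By the string equation, $(\ln z)'=\rho=x^{-1}+O(x^{-3})$.
Let
$$\Phi_g=\sum_{\be}N_{g,\be}\,e^{\be}z^{-(|\be|-1+g)}.$$

Denote by $\bar\psi$ the ancestor classes, i.e.~the pullbacks of the $\psi$-classes from
$\ov\cM_{g,r}$. For each $(g,r)$, only finitely many ancestor invariants with insertions from a
fixed basis are nonzero, because $c_1$ is ample. Put
\begin{gather*}
\cP=\sum_{j\ge0}(-\bar\psi)^jP^{(j)},\qquad M_g=\lr{\cP}_g,\qquad B=\lr{\cP',\cP'}_1,
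\qquad A=M_1+\frac{s'-1}{24},\\
G_j=\frac{\big(xP^{(j)}-c_1*P^{(j)},P^{(j)}\big)}{2j-1},\qquad
W(s)=\frac{6ss's''-5s^2s'''-2s'^3}{5760}.
\end{gather*}
In particular, $M_1=\lr{P}_1-\frac1{24}\tr(P'*)$.

\begin{mythm}\label{main_thm}
If $S$ is a del Pezzo surface, $g\le2$, and $\ga$ is general, then $\fO_{g,\be}(\ga)$ is finite
and $T_{g,\be}=N_{g,\be}$. With $x$ and $z$ related by~\eqref{mirmap_e},
\begin{align}
\Phi_1&=A-\frac{s}{2}G_1,\label{g1_e}\\
\Phi_2&=M_2+\bigg(W(s)+\frac{s^3G_2-s^2M_1''}{24}\bigg)'
-\frac s2\bigg(A'^2+B-\frac{(s^2G_1')''-4(s^2)'G_2-3s^2G_2'}{24}\bigg)\notag\\
&\qquad+s\bigg(s\bigg(\frac{(P'*P',P')}{6}+\frac{A'G_1}{2}-\frac{(sG_1^2)'}{8}\bigg)\bigg)'.
\label{g2_e}
\end{align}
\end{mythm}

An osculating curve counts with multiplicity~$1$ whenever its branch at $y$ is smooth, and this
is always so for $g\le1$. In genus~$2$ we do not exclude singular branches; if they occur, they are
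counted by length. In genus~$0$ our argument gives
$x=z+\sum_{\be}nT_{0,\be}e^{\be}z^{-n}$, a form of the recursions in \cite{Mu} and~\cite{MiS}.

If $S=\P^2$, we set $e^{\be}=1$. Then $q=x^{-3}$, $Q=z^{-3}$, and $\rho=I/x$. All terms
in~\eqref{g2_e} are made explicit in this case by \eqref{Pplane_e}, \eqref{Bplane_e},
\eqref{M1plane_e}, and~\eqref{M2plane_e}. Formulas of the same kind hold in every genus.

\begin{mythm}\label{fg_thm}
If $S=\P^2$, then $\Phi_g\in\cR\equiv\Q\big[x,(x^3\!-\!27)^{-1},\rho,\rho^{-1},\rho'\big]$
for all $g\ge1$.
\end{mythm}

For $g\ge3$, this is a statement about the virtual counts $N_{g,\be}$ only. We do not prove that
they equal $T_{g,\be}$, since the bound of Lemma~\ref{contact_lmm} is then too weak.

\section{Contact Bounds and Relative Stable Maps}

In Subsection~\ref{bound_subs} we bound the contact of an irreducible curve with a general germ.
In Subsection~\ref{rel_subs} we use these bounds to show that, for $g\le2$, every relative stable
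map contributing to $N_{g,\be}$ is an osculating curve.

\subsection{Contact with a General Germ}\label{bound_subs}

The \textsf{$m$-jet} of $\ga$ is its length~$m$ subscheme supported at~$p$. The $m$-jets of all smooth
germs in $S$ form a smooth irreducible variety $\J_m$ of dimension $m\!+\!1$. Having contact at
least $m$ with $\ga$ depends only on its $m$-jet. A germ is \textsf{general} if its $N$-jet is a general
point of $\J_N$ for a sufficiently large~$N$.

Let $V$ be a smooth irreducible variety parametrizing maps $f\!:C\to S$ of class $\be$, from smooth
connected curves of genus~$h$, that are birational onto their images. A tangent vector to $V$
gives local sections $\dot f$ of $f^*TS$, well-defined modulo $df(TC)$. We thus obtain the
characteristic map
$$\Th\!:T_fV\longrightarrow H^0(C;L),\qquad \dot f\longmapsto df\wedge\dot f,
\qquad\hbox{where}\quad L=K_C\otimes f^*K_S^{-1}.$$
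Since $\deg L=|\be|+2h-2$, we have $H^1(L)=0$ and $h^0(L)=|\be|-1+h$.

Let $E$ be an equation of $f(C)$. If $\Th(\dot f)=0$, differentiating $E\circ f=0$ gives
$\dot E\circ f=0$, so that $\dot E$ is a multiple of~$E$. By generic smoothness we conclude that
\begin{equation}\label{kernel_e}
\hbox{at a general point of $V$, $\ker\Th$ is tangent to the fiber of the map $f\longmapsto f(C)$.}
\end{equation}
In particular, the images vary in a family of dimension at most $|\be|-1+h$, as is well known.

\begin{lmm}\label{contact_lmm}
Fix $\be$, $h$, and $m_1,\ldots,m_{\ell}\ge1$, and let $\ga$ be general. Consider the tuples
$(C,y_1,\ldots,y_{\ell},f)$, with $f$ as above, such that the points $y_j$ are distinct and $f$ has
contact at least $m_j$ at~$y_j$.\\
(i) If $\ell=1$ and the tuples with $df(y_1)\neq0$ form a set of dimension $e\ge0$, then
$m_1+e\le|\be|-1+h$.\\
(ii) If the tuples with $\ell\ge2$ or $df(y_1)=0$ form a set of dimension $e\ge0$, then one of them
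satisfies
$$h^0\Big(L\big(-\textstyle\sum_j(m_j\!-\!1)y_j\big)\Big)\ge e+2.$$
\end{lmm}

\Pf (i) The triples $(C,y_1,f)$ with $df(y_1)\neq0$ depend on at most $|\be|+h$ parameters. The
$m_1$-jet of the branch at $y_1$ defines a dominant map to $\J_{m_1}$ whose general fiber has
dimension~$e$.

(ii) Fix $N\ge\max m_j$. By assumption, there is a smooth irreducible variety $V$ of such tuples,
each taken together with the $N$-jet of the germ, which is smooth over $\J_N$ of relative
dimension~$e$. We can assume that the multiplicity $r_j$ of the branch at $y_j$ is constant on~$V$.
Let $k=\max_j\lceil m_j/r_j\rceil$.

Since $p$ is a singular point of $f(C)$, the image curve determines $p$ and the tuple up to
finitely many choices. The tuple in turn determines the $k$-jet of the germ. Indeed, suppose two
smooth germs $F=0$ and $\tilde F=0$ have intersection number~$c$ and both have contact at least
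$m_j$ at~$y_j$. Then $\mathfrak m_p^c\subset(F,\tilde F)$, and so $cr_j\ge m_j$. Therefore,
by~\eqref{kernel_e}, at a general point of $V$
\begin{equation}\label{kernel_e2}
\ker\Th\subset\ker\big(TV\to T\J_k\big),\qquad \ker\Th\cap\ker\big(TV\to T\J_N\big)=0.
\end{equation}

Choose local coordinates $(a,b)$ at $p$ in which the germ at this point of $V$ is $b=0$. The nearby
$N$-jets are those of the graphs $b=\sum_{i<N}\epsilon_i(a\!-\!\sigma)^i$ at $a=\sigma$, and
$(\sigma,\epsilon_0,\ldots,\epsilon_{k-1})$ are coordinates on~$\J_k$. Let $U\subset TV$ be the subspace
$\dot\epsilon_0=\ldots=\dot\epsilon_{k-2}=0$. It contains the $e$-dimensional space
$\ker(TV\to T\J_N)$ and maps onto the plane in $T\J_k$ with coordinates
$(\dot\sigma,\dot\epsilon_{k-1})$. By~\eqref{kernel_e2}, $\dim\Th(U)\ge e+2$.

Let $t$ be a coordinate on the curves of the family that vanishes at~$y_j$. Differentiating the
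condition $b-\sum\epsilon_i(a\!-\!\sigma)^i=O(t^{m_j})$ along a vector of $U$ gives
$$\dot b=\sum_{i\ge k-1}\dot\epsilon_i\,a^i+O(t^{m_j}).$$
The form $a^{k-1}da$ vanishes to order at least $kr_j-1\ge m_j-1$, and $db$ vanishes to order at
least $m_j-1$. Hence so does $\Th(\dot f)=\dot b\,da-\dot a\,db$. \done

A line bundle with $e+2$ independent sections has degree at least $e+1$ if $h=0$ and at least
$e+2$ if $h\ge1$. In case~(ii), the total contact $m=\sum m_j$ thus satisfies
\begin{equation}\label{bound_e}
m+e\le|\be|+\ell-3\quad\hbox{if}~h=0,\qquad\quad m+e\le|\be|+2h+\ell-4\quad\hbox{if}~h\ge1.
\end{equation}
We will need the following upper bounds on $m-|\be|$:
\begin{equation}\label{table_e}
\begin{array}{c|cccc}
&\hbox{one smooth branch}&\hbox{one singular branch}&\hbox{two branches}&\hbox{three branches}\\ \hline
h=0&-1&-2&-1&0\\
h=1&0&-1&0&\\
h=2&1&1&2&
\end{array}
\end{equation}
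A violation of one of them persists if each $m_j$ is replaced by $\min(m_j,|\be|\!+\!3)$. They
therefore hold simultaneously for all of the finitely many effective classes of degree at most $|\be|$
once the $(|\be|\!+\!3)$-jet of $\ga$ is general.

\begin{crl}\label{finite_crl}
Suppose $g\le2$ and $\ga$ is general.\\
(i) The scheme $\fO_{g,\be}(\ga)$ is finite. Each of its elements has contact exactly $n$ at~$y$ and
contact~$1$ at any other point of $f^{-1}(p)$.\\
(ii) It is reduced wherever $df(y)\neq0$. If $g\le1$, then $f(C)$ is smooth at~$p$.
\end{crl}

\Pf Finiteness follows from Lemma~\ref{contact_lmm}(i) and~\eqref{bound_e}. All other claims except
reducedness are contained in~\eqref{table_e}.

The locus $df(y)\neq0$ in $\fO_{g,\be}(\ga)$ is a general fiber of the jet map from an open subscheme
of $\M_{g,1}(S,\be)$ to~$\J_n$. It suffices to show that each component dominating $\J_n$ is generically
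smooth. Such a component lies over an $n$-dimensional family of maps, so $\Th$ is onto at its general
point. Every section in the image of $\Th$ vanishes at the zeros of~$df$. If $|\be|\ge2$, then $L$ has no
base points, and so $f$ is an immersion. If $|\be|=1$, then $g=n\ge1$, while $f(C)$ has arithmetic genus
at most~$1$ by the Hodge index theorem; thus $f$ is an embedding. In both cases the normal bundle of $f$
is~$L$, and $H^1(L)=0$ implies that $f$ is unobstructed. \done

\subsection{Enumerativity of Relative Invariants}\label{rel_subs}

\begin{lmm}\label{limit_lmm}
Suppose $g\le2$, $\ga$ is general, and $f\!:C\to S$ is a map of class $\be$ from a connected nodal curve of
arithmetic genus~$g$. Let $\Ga$ be a connected component of $f^{-1}(p)$. If the branches of the
non-contracted components of $C$ that meet $\Ga$ have total contact at least~$n$, then there is only one
non-contracted component. It is smooth of genus~$g$, meets $\Ga$ once, and defines an element of
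$\fO_{g,\be}(\ga)$.
\end{lmm}

\Pf Let $C_1,\ldots,C_r$ be the normalizations of the non-contracted components. Suppose $C_i$ has
genus~$g_i$, class~$\be_i$, and $\ell_i$ points over~$\Ga$, with total contact~$m_i$. Since $\Ga$ is
connected, these points create $\max(\ell_i\!-\!1,0)$ loops in the dual graph, and all these loops are
independent. Thus
$$\sum_i\hat g_i\le g,\qquad\hbox{where}\quad\hat g_i=g_i+\max(\ell_i\!-\!1,0).$$
{\it Claim:} $m_i\le|\be_i|-1+\hat g_i$, with equality only if $f|_{C_i}$ is birational and $\ell_i\le1$.

Summing over $i$ gives $n\le|\be|-r+g$. Hence $r=1$ and equality holds throughout, which proves the lemma.

{\it Proof of the Claim:} If $f|_{C_i}$ is birational, the claim is clear for $\ell_i=0$ and follows
from~\eqref{table_e} otherwise. Suppose $f|_{C_i}$ has degree $c\ge2$ onto its image. Let $\be'$ and $h$ be
the class and the geometric genus of the image; by Riemann-Hurwitz, $h\le1$. The $\ell_i$ points are mapped
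to $\ell'\le\ell_i$ branches of the image, of total contact~$m'$, and $m_i\le cm'$. If $m'<|\be'|$, then
$m_i\le|\be_i|-2$ and we are done. Otherwise, since $h+\ell'\le3$, \eqref{table_e} shows that $m'=|\be'|$ and
that $h=1$ or $\ell'=3$. In particular $m_i\le|\be_i|$, which suffices if $\hat g_i=2$. If $\hat g_i\le1$,
then $g_i=h=1$ and $\ell_i=1$. The cover is then unramified, and $m_i=m'<|\be_i|$. \done

Let $D\subset S$ be a smooth connected curve of genus greater than~$g$. For $m_1,\ldots,m_{\ell}\ge1$, put
$r=D\cdot\be-\sum m_j$ and
\begin{equation}\label{reldfn_e}
[m_1,\ldots,m_{\ell}]_{g,\be}=\frac1{r!}
\int_{[\ov\M_g(S/D,\be;\,m_1,\ldots,m_{\ell},1^r)]^{vir}}\prod_{j=1}^{\ell}\ev_j^*\pt,
\qquad N_{g,\be}=[n]_{g,\be}.
\end{equation}
The integral is over the space of relative stable maps~\cite{Li} with connected domains and ordered contact
points, $\pt\in H^2(D)$, and the invariant is zero if $r<0$. For dimensional reasons, it vanishes unless
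$\sum m_j=|\be|-1+g$. We show in Subsection~\ref{inv_subs} that $N_{g,\be}$ does not depend on~$D$.

\begin{prp}\label{enum_prp}
If $g\le2$, then $N_{g,\be}=T_{g,\be}$.
\end{prp}

\Pf Fix a general $(|\be|\!+\!3)$-jet, supported at~$p$. Let $D$ be a general curve containing it in a
sufficiently ample linear system, and let $\ga$ be the germ of $D$ at~$p$. By Bertini's theorem, $D$ is smooth
and is transverse, away from $f^{-1}(p)$, to each of the finitely many maps $f$ in $\fO_{g,\be}(\ga)$.
By Corollary~\ref{finite_crl}, $f^*D-ny$ is then reduced and disjoint from~$y$.

Take a relative stable map in $\ev_1^{-1}(p)$ and project it to a map $f\!:C\to S$. No component of $C$ dominates
$D$, because of the genus of~$D$. Each connected component of $f^{-1}(D)$ is therefore mapped to a point. By the
matching of contact orders at the nodes, the total contact with $D$ of the adjacent branches is the sum of the orders
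of the contact points it carries. Lemma~\ref{limit_lmm} thus applies to the component carrying the first
contact point.

We conclude that $C$ consists of an osculating curve and of contracted rational trees attached to it. A tree attached
away from $D$ would be unstable. A tree attached on $D$ carries exactly one contact point. In the expanded target it
is thus a chain of fiber covers totally ramified at both ends, since any branching would produce a loop or a second
contact point. Stability now forces the target to be unexpanded.

It follows that $\ev_1^{-1}(p)$ is the \'etale cover of $\fO_{g,\be}(\ga)$, of degree $r!$, given by ordering the simple
contact points. Near this fiber the moduli space has dimension at most~$1$, which is its virtual dimension. It is
therefore a local complete intersection there, and its virtual class is its fundamental class. The integral
in~\eqref{reldfn_e} is thus the length of the fiber. \done

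\section{Degeneration Computations}

In Subsection~\ref{desc_subs} we express the descendants of a point in terms of the
invariants~\eqref{reldfn_e}. In Subsection~\ref{inv_subs} we invert this relation. The curve $D$ is now any smooth
connected curve in~$S$, and all identities involving its invariants are read modulo $\hb^{g(D)}$.

\subsection{Descendants and Contact Conditions}\label{desc_subs}

For integers $a_1,\ldots,a_r$ with zero sum, let $\DR_h(0,a_1,\ldots,a_r)$ be the double ramification cycle in
$\ov\cM_{h,r+1}$, with the marked points numbered from~$0$.

\begin{lmm}\label{DR_lmm}
There are numbers $c_{\nu}\in\Q$, indexed by the partitions $\nu=(\nu_1,\ldots,\nu_l)$ of even integers, such that for all
$h\ge0$ and $r\ge2$
\begin{equation}\label{DR_e}
\mathsf p_h(a)\equiv\int_{\DR_h(0,a_1,\ldots,a_r)}\lambda_h\psi_0^{r+h-2}
=\sum_{|\nu|=2h}c_{\nu}\sum_{i_1,\ldots,i_l~\textnormal{distinct}}a_{i_1}^{\nu_1}\cdots a_{i_l}^{\nu_l}.
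\end{equation}
The nonzero numbers with $|\nu|\le4$ can be taken to be
$c_{\emptyset}=1$, $c_{11}=-\frac1{24}$, $c_{22}=\frac1{480}$, $c_{1111}=-\frac1{3456}$.
\end{lmm}

\Pf The class $\lambda_h$ vanishes off the locus of curves of compact type. On this locus $\DR_h$ is a homogeneous
polynomial of degree $2h$ in $a$, by Hain's formula \cite{Ha,MW}. Thus $\mathsf p_h$ is a symmetric homogeneous polynomial of
degree~$2h$. Adding a point of weight~$0$ pulls $\DR_h$ back, and so $\mathsf p_h(a,0)=\mathsf p_h(a)$ by the string equation.
This gives~\eqref{DR_e}.

By \cite[Section~4.3.1]{Bu}, the functional
$$\sum_{h+r=k+2}\frac{(-\varepsilon^2)^h}{r!}\sum_{a_1+\ldots+a_r=0}\mathsf p_h(a)\,u_{a_1}\cdots u_{a_r}$$
of $u=\sum u_ae^{\sqrt{-1}ay}$ is the conserved quantity of the KdV equation $u_t=uu_y+\frac{\varepsilon^2}{12}u_{yyy}$
with leading density $\phi(u)=u^{k+2}/(k\!+\!2)!$. This quantity is the mean value of
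$$\phi(u)-\frac{\varepsilon^2}{24}\phi'''(u)u_y^2
+\varepsilon^4\bigg(\frac{\phi^{(4)}(u)}{480}u_{yy}^2-\frac{\phi^{(6)}(u)}{3456}u_y^4\bigg)+O(\varepsilon^6);$$
see~\cite{Du}. Comparing coefficients gives the stated values. \done

A linear functional $\bE$ on a commutative algebra, with $\bE(1)=1$, has \textsf{cumulants}~$\ka$. These are the symmetric
multilinear forms defined by
$$\bE(f_1\cdots f_r)=\sum_{\pi}\prod_{b\in\pi}\ka(f_i\!:i\in b),$$
where $\pi$ runs over the set partitions of $\{1,\ldots,r\}$. By~\cite{LS}, a cumulant of several products is the sum of the
products of cumulants over those partitions of all the factors that connect the given products.

Let $\bE$ be the $\Lambda[[\hb]]$-linear functional on polynomials in variables $t_1,t_2,\ldots$ specified by
$$\ka(t_{m_1},\ldots,t_{m_{\ell}})=\sum_{g\ge0}\sum_{\be\neq0}\hb^{g+\ell-1}e^{\be}\,[m_1,\ldots,m_{\ell}]_{g,\be}.$$
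Define $u_a$ and $\hat\tau_k\in\Q[\hb,t_1,t_2,\ldots]$ by
\begin{equation}\label{tauhat_e}
u(z)=\sum_au_az^a=z+\sum_{m=1}^{\infty}mt_mz^{-m},\qquad
\hat\tau_k=\sum_{\substack{h+r=k+2\\ r\ge2}}\frac{(-\hb)^h}{r!}\sum_{a_1+\ldots+a_r=0}\mathsf p_h(a)\,u_{a_1}\cdots u_{a_r}.
\end{equation}
For example, $\hat\tau_0=t_1$ and $\hat\tau_1=t_2-\frac{\hb}{12}t_1$.

\begin{prp}\label{deg_prp}
For all $r\ge1$ and $k_1,\ldots,k_r\ge0$,
$$\ka(\hat\tau_{k_1},\ldots,\hat\tau_{k_r})=\sum_{g\ge0}\hb^{g+r-1}\lr{\tau_{k_1}(\pt),\ldots,\tau_{k_r}(\pt)}_g.$$
\end{prp}

\Pf The degree~$0$ invariants on the right vanish, since $\pt^2=0$ and $\lambda_g^2=0$ for $g\ge1$. For $\be\neq0$ we apply the
degeneration formula \cite{Li,AF} to the degeneration of $S$ to $S\cup_DR$, where $R$ is the projective completion of the normal
bundle of~$D$. We place the $r$ point constraints in distinct fibers of~$R$.

Consider a connected component of the curve in~$R$. Let $h$ be its genus and $\mu=(\mu_1,\ldots,\mu_{\ell})$ its contact orders
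with~$D$; here $\ell\ge1$. Since $h<g(D)$, it is mapped to a fiber. It thus carries at most one marked point, and all its contact
points are mapped to the same point of~$D$.

If it carries no marked point, its virtual class has dimension $h-1+|\mu|+\ell$. The pushforward to $D$ vanishes unless $h=0$ and
$\mu=(1)$, in which case it is~$[D]$. These components produce the unconstrained simple contact points and the factorial
in~\eqref{reldfn_e}.

If it carries $\tau_k(\pt)$, it imposes a point constraint on each of the $\ell$ matching contact points in~$S$. The obstruction to
moving it along $D$ is the dual of the Hodge bundle, as in \cite[Section~1.2]{MP}. Its weight is therefore
\begin{equation}\label{cap_e}
(-1)^h\int_{[\ov\M_{h,1}(\P^1/\infty;\,\mu)]^{vir}}\lambda_h\,\psi^k\,\ev^*\pt,
\end{equation}
which vanishes unless $k+2=h+|\mu|+\ell$. To evaluate it, split off a copy of $\P^1$ at $0\in\P^1$ that contains no marked point.
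A component mapped to this copy, with genus $h'$ and profile $\mu'$ of length~$\ell'$, has virtual dimension $2h'-2+|\mu'|+\ell'$ and
insertion~$\lambda_{h'}$. This forces $h'=0$ and $\mu'=(1)$. We are left with $1/|\mu|!$ times the same integral over the maps with
profiles $(1^{|\mu|})$ and $\mu$ over $0$ and~$\infty$. By rigidification \cite[Section~1.5]{MP}, the insertion $\ev^*\pt$ turns it
into an integral over rubber maps. The component of a rubber map containing the marked point is a stable curve, so $\psi$ is
pulled back from $\ov\cM_{h,|\mu|+\ell+1}$. Thus~\eqref{cap_e} equals
$$\frac{(-1)^h}{|\mu|!}\,\mathsf p_h\big(1^{|\mu|},-\mu_1,\ldots,-\mu_{\ell}\big).$$
Multiplying by $\hb^h\prod\mu_it_{\mu_i}/\ell!$, which includes the gluing multiplicity, and summing over $h$ and the ordered
tuples $\mu$ gives~$\hat\tau_k$.

The connected components of the curve in $S$ determine a partition of the constrained contact points. The glued curve is connected
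exactly when this partition connects the $r$ marked components in~$R$. If these have genera $h_i$, and the components in $S$ have
genera $g_v$ and $\ell_v$ constrained contact points, then
$$g+r-1=\sum_ih_i+\sum_v(g_v+\ell_v-1).$$
The degeneration formula is therefore the formula for the cumulant of the $\hat\tau_{k_i}$. \done

\subsection{Inversion}\label{inv_subs}

Let $\Phi(z)=\sum_{m\ge1}t_mz^{-m}$ and $\theta=z\,d/dz$, so that
$$u=z-\theta\Phi,\qquad \bE\,\Phi=\sum_{g\ge0}\hb^g\Phi_g.$$
Denote by $\zeta(x)=x+O(x^{-1})$ the inverse series of $u(z)$. Define
$$X=x\ln x-x+\sum_{k=0}^{\infty}\frac{k!\,\hat\tau_k}{x^{k+1}},\qquad Y=x\ln\zeta-\zeta+\Phi(\zeta).$$
Then $Y'=\ln\zeta$ and $Y=x\ln x-x+O(x^{-1})$. Proposition~\ref{deg_prp} gives the cumulants of~$X$. The next two lemmas recover
$Y$ from $X$ and $\Phi$ from~$Y$.

\begin{lmm}\label{legendre_lmm}
Let $w=1/X''$. There are universal polynomials $W_h$ in $w,w',w'',\ldots$ such that
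\begin{equation}\label{legendre_e}
Y=X+\frac{\hb}{24}(w'-1)+\hb^2\,W(w)'+\sum_{h\ge3}\hb^hW_h.
\end{equation}
\end{lmm}

\Pf Let $\phi(u)=u^{k+2}/(k\!+\!2)!$. By \eqref{DR_e} and~\eqref{tauhat_e}, $\hat\tau_k$ is the $z$-constant term of
$$\sum_{\nu}(-\hb)^hc_{\nu}\,\phi^{(h+l)}(u)\prod_{i=1}^l\theta^{\nu_i}u,$$
where $\nu$ has size $2h$ and length~$l$. Substitute $z=\zeta(x)$ and put $v=1/Y''$. Then $u=x$, $\theta=v\partial$, and $dz/z=dx/v$.
The constant term of a series thus becomes the coefficient of $x^{-1}$ in its quotient by~$v$. On the other hand, $\hat\tau_k$ is the
coefficient of $x^{-1}$ in $\phi(x)X''$. Integrating by parts, we find that
\begin{equation}\label{legendre_e2}
X''=Y''+\sum_{\nu\neq\emptyset}(-\hb)^hc_{\nu}(-\partial)^{h+l}\bigg(\frac1v\prod_{i=1}^l(v\partial)^{\nu_i}x\bigg)
\end{equation}
holds in the coefficients of $x^{-3},x^{-4},\ldots$ The expression in parentheses is a differential polynomial in $v$ and is
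$O(x^{l-1})$. Its derivative of order $h+l$ is thus $O(x^{-3})$. Since $X''$ and $Y''$ are both $x^{-1}+O(x^{-3})$,
\eqref{legendre_e2} holds in all degrees. We integrate twice, using $X-Y=O(x^{-1})$, and obtain
$$X=Y-\frac{\hb}{24}(v'-1)+\hb^2\bigg(\frac{(vv'^2)''}{480}-\frac{(v^3)''''}{3456}\bigg)+\ldots,$$
with all coefficients differential polynomials in~$v$.

Equation~\eqref{legendre_e2} can be solved for $v$ order by order in~$\hb$. The coefficients are differential polynomials in~$w$, and
$v=w-\frac{\hb}{24}w^2w'''+O(\hb^2)$. Substituting gives~\eqref{legendre_e}, because
$$-\frac{w^2w'''}{576}-\frac{(ww'^2)'}{480}+\frac{(w^3)'''}{3456}=W(w).$$ \done

Let
$$Y_0=x\ln x-x+\sum_{k=0}^{\infty}\frac{k!\,\lr{\tau_k(\pt)}_0}{x^{k+1}},\qquad \xi=X-Y_0,\qquad \eta=Y-Y_0.$$
Then $Y_0''=\rho$, and~\eqref{mirmap_e} reads $\ln z=Y_0'(x)$.

\begin{lmm}\label{lagrange_lmm}
If $x$ and $z$ are related by~\eqref{mirmap_e}, then
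\begin{equation}\label{lagrange_e}
\Phi(z)=\big(z+Y_0-x\ln z\big)+\eta+\sum_{j=2}^{\infty}\frac{(-1)^{j-1}}{j!}(s\partial)^{j-2}\big(s\,\eta'^{\,j}\big).
\end{equation}
\end{lmm}

\Pf The sum converges formally, since $\eta'=O(x^{-2})$. Under~\eqref{mirmap_e}, $\theta=s\partial$. The series $u=u(z)$ solves
$Y_0'(u)=\ln z-\eta'(u)$. Lagrange's formula, applied in the variable $\ln z$, gives
$$u=x+\sum_{j=1}^{\infty}\frac{(-1)^j}{j!}\theta^{j-1}\big(s\,\eta'^{\,j}\big).$$
Hence $\theta$ takes both sides of~\eqref{lagrange_e} to $z-u$. Both sides are $O(x^{-1})$, so they are equal. \done

We now apply $\bE$ to each coefficient of~\eqref{lagrange_e}. By Lemma~\ref{legendre_lmm} and Proposition~\ref{deg_prp}, the result
expresses $\Phi_g$, for $g<g(D)$, in terms of absolute invariants of~$S$. In particular, $N_{g,\be}$ does not depend on~$D$.

\section{Algebraic Computations}

In Subsection~\ref{cum_subs} we express the cumulants of $\xi$ through the series~$P$. Theorem~\ref{main_thm} then follows by
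expanding~\eqref{lagrange_e} to order~$\hb^2$. The case of the plane is treated in Subsection~\ref{plane_subs}.

\subsection{The Descendant Generating Functions}\label{cum_subs}

\begin{lmm}\label{cum_lmm}
Write $\ka(\xi^{(i_1)},\ldots,\xi^{(i_r)})=\sum_g\hb^{g+r-1}C_g^{i_1\ldots i_r}$. Then $C_0^i=0$, and
\begin{alignat}{2}
C_g^{i_1\ldots i_r}&=\lr{\cP^{(i_1)},\ldots,\cP^{(i_r)}}_g&\qquad&\hbox{if}~~2g-2+r>0,\label{stable_e}\\
C_0^{ij}&=\frac{\big(xP^{(i)}-c_1*P^{(i)},P^{(j)}\big)}{i+j-1}&&\hbox{if}~~i,j\ge1.\label{2pt_e}
\end{alignat}
\end{lmm}

\Pf By Proposition~\ref{deg_prp}, the cumulants of $\xi$ are the descendant invariants with insertions $\sum k!\,x^{-k-1}\tau_k(\pt)$,
except that the term with $(g,r)=(0,1)$ has been removed. In the stable range, the ancestor-descendant relation of~\cite{KM} allows us
to replace each $\tau_k(\pt)$ by
$$\pt\,\bar\psi^k+\sum_{j=0}^{k-1}\sum_{\alpha}\lr{\tau_{k-1-j}(\pt),\alpha}_0\,\alpha^{\vee}\,\bar\psi^j,$$
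where $\{\alpha\}$ and $\{\alpha^{\vee}\}$ are dual bases of $H^*(S)$. By~\eqref{Pdfn_e}, this replaces the above insertion by~$\cP$,
proving~\eqref{stable_e}.

Let
$$G(x_1,x_2)=\sum_{a,b\ge0}\frac{(a\!+\!1)!\,(b\!+\!1)!}{x_1^{a+2}x_2^{b+2}}\lr{\tau_a(\pt),\tau_b(\pt)}_0.$$
A class $\be$ contributes only if $|\be|=a+b+3$. Add a third marked point with insertion $1$ or~$c_1$. The string and divisor equations,
together with the ancestor-descendant relation on $\ov\cM_{0,3}$, give
$$-(\partial_1\!+\!\partial_2)G=\big(P'(x_1),P'(x_2)\big),\qquad
-(x_1\partial_1\!+\!x_2\partial_2\!+\!1)G=\big(c_1*P'(x_1),P'(x_2)\big).$$
Apply $\partial_1^{i-1}\partial_2^{j-1}$ to both equations and set $x_1=x_2=x$. Subtracting the second from $x$ times the first
gives~\eqref{2pt_e}. \done

\subsection{Proof of Theorem~\ref{main_thm}}\label{mainpf_subs}

The first statement is given by Corollary~\ref{finite_crl} and Proposition~\ref{enum_prp}. It remains to compute $\Phi_1$ and~$\Phi_2$.

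Assign weight~$1$ to $\xi$ and its derivatives and weight~$2$ to~$\hb$. By Lemma~\ref{cum_lmm}, a cumulant of order $r$ is divisible by
$\hb^{\max(1,r-1)}$. Hence $\bE$ takes a monomial of weight $j$ to a multiple of $\hb^{\lceil j/2\rceil}$. Since
$$w=\frac1{\rho+\xi''}=s-s^2\xi''+s^3\xi''^{\,2}-\ldots,$$
Lemma~\ref{legendre_lmm} gives, up to terms of weight at least~$5$,
$$\eta=\xi+\frac{\hb}{24}(s'-1)-\frac{\hb}{24}(s^2\xi'')'+\frac{\hb}{24}\big(s^3\xi''^{\,2}\big)'+\hb^2W(s)'.$$
We have $C_0^{jj}=G_j$, $C_1^{11}=B$, and $C_0^{111}=(P'*P',P')$. Therefore, modulo~$\hb^3$,
\begin{align*}
\bE\,\eta&=\hb A+\hb^2\bigg(M_2+W(s)'+\frac{(s^3G_2-s^2M_1'')'}{24}\bigg),\\
\bE\,\eta'^2&=\hb G_1+\hb^2\bigg(A'^2+B-\frac{(s^2)''C_0^{12}+2(s^2)'C_0^{13}+s^2C_0^{14}}{12}\bigg),\\
\bE\,\eta'^3&=\hb^2\big((P'*P',P')+3A'G_1\big),\qquad\quad \bE\,\eta'^4=3\hb^2G_1^2,
\end{align*}
and $\bE\,\eta'^j=0$ for $j\ge5$. The identity $(C_0^{ij})'=C_0^{i+1,j}+C_0^{i,j+1}$ implies that
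$$C_0^{12}=\frac12G_1',\qquad C_0^{13}=\frac12G_1''-G_2,\qquad C_0^{14}=\frac12G_1'''-\frac32G_2'.$$
Inserting these expressions into~\eqref{lagrange_e} gives $\Phi_0=z+Y_0-x\ln z$, along with \eqref{g1_e} and~\eqref{g2_e}. \done

\subsection{Proofs of Theorems~\ref{plane_thm} and~\ref{fg_thm}}\label{plane_subs}

Let $S=\P^2$ and let $H$ be the class of a line, so that $c_1=3H$ and $H*H^2=1$. By~\cite{Gi},
$\lr{\tau_{3d-1-i}(\pt),H^i}_{0,d}=d^i/d!^3$ for $d\ge1$ and $i=0,1,2$. Comparing coefficients, we find that
\begin{equation}\label{Pplane_e}
P=P_0H^2+P_1H+P_2,\qquad P_0=\rho,\quad P_1=\frac{x\rho-1}{3},\quad P_2=\frac{(x^3\!-\!27)\rho'+x^2\rho}{9},
\end{equation}
and that $(x^3\!-\!27)\rho''+3x^2\rho'+x\rho=0$.

The ring $\cR$ is thus closed under differentiation and contains $s$ and the components of~$P$. It therefore contains the
expressions \eqref{stable_e} and~\eqref{2pt_e}. In~\eqref{lagrange_e}, the undifferentiated series $\xi$ occurs only as the linear
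term of~$\eta$, so no other cumulants are needed. By the weight count in Subsection~\ref{mainpf_subs}, only finitely many monomials
contribute to each~$\Phi_g$. This proves Theorem~\ref{fg_thm}.

With $q=x^{-3}$, we have $I=x\rho$, $J=-x^2\rho'$, $Q=z^{-3}$, and
$$P'=-\frac{J}{x^2}H^2-\frac{J-I}{3x}H-\frac{J-I}{9}.$$
The only nonzero primary one-point invariant of genus~$1$ is $\lr{H}_1=-\frac18$, and $\tr(P'*)=3P_2'$. Hence
\begin{equation}\label{M1plane_e}
M_1=\frac{J-4I+3}{72},\qquad s'=\frac{J}{I^2},\qquad sG_1=\frac{(1\!-\!27q)J^2-I^2}{9I}.
\end{equation}
Substituting into~\eqref{g1_e} gives~\eqref{plane_e}. The other claims of Theorem~\ref{plane_thm} are in
Corollary~\ref{finite_crl}. \done

\subsection{The Genus Two Formula for the Plane}

It remains to make $B$ and $M_2$ explicit. The primary two-point invariants of genus~$1$ vanish. The topological recursion relation on
$\ov\cM_{1,2}$ and the values $\int\psi_1^2=\int\psi_1\psi_2=\frac1{24}$ give
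$$\lr{\alpha\bar\psi,\alpha'}_1=\lr{\alpha*\alpha'}_1+\frac1{24}\lr{\alpha,\alpha',H,H}_0,\qquad
\lr{\alpha\bar\psi^2,\alpha'}_1=\lr{\alpha\bar\psi,\alpha'\bar\psi}_1=\frac1{24}\tr(\alpha*\alpha'*).$$
The nonzero values of the first symmetric form are $-\frac18$ on $(1,H)$ and $-\frac1{12}$ on $(H^2,H^2)$. Those of the second are
$\frac18$ on $(1,1)$ and on $(H,H^2)$. Therefore
\begin{equation}\label{Bplane_e}
B=\bigg(\frac{P_1'P_2'}{4}+\frac{P_0'^2}{12}\bigg)'+\frac{\big(P_2'^2+2P_0'P_1'\big)''-P_2''^{\,2}-2P_0''P_1''}{8}.
\end{equation}

For dimensional reasons, one-point ancestor invariants of genus~$2$ occur only in degrees $0$ and~$1$. In degree~$0$ the virtual class is
$9H^2\lambda_2-3H\lambda_1\lambda_2$. On $\ov\cM_{2,1}$, the integrals of $\psi\lambda_1\lambda_2$, $\psi^2\lambda_2$, and $\psi^4$ are
$\frac1{2880}$, $\frac7{5760}$, and $\frac1{1152}$; see~\cite{GeP}. In degree~$1$, the class $\bar\psi^4$ fixes the domain. Degenerating
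the domain to a rational curve with two nodes evaluates the fixed-domain invariant of $H$ as $(H,3H^2*3H^2)=9$. Thus
$$\lr{H^2}_2=0,\qquad\lr{H\bar\psi}_2=-\frac1{960},\qquad\lr{\bar\psi^2}_2=\frac7{640},\qquad\lr{H\bar\psi^4}_2=\frac1{128}.$$
The only other invariant is $\varkappa=\lr{H^2\bar\psi^3}_2$, and so
$$M_2=\sum_{d=1}^{\infty}\bigg(-\frac{d}{960}+\frac{7d^2}{640}+\varkappa d^3+\frac{d^3(d\!-\!1)}{128}\bigg)\frac{(3d)!}{d!^3}x^{-3d-1}.$$
We determine $\varkappa$ from $T_{2,1}=0$. To leading orders,
$$s=x-6x^{-2},\quad G_1=x^{-4},\quad G_2=4x^{-6},\quad B=-\tfrac13x^{-5},\quad A=O(x^{-3}),\quad M_1=O(x^{-6}).$$
The coefficient of $x^{-4}$ in~\eqref{g2_e} is thus $6\big(\frac{19}{1920}+\varkappa\big)+\frac{21}{40}-\frac12$. It follows that
$\varkappa=-\frac9{640}$ and
\begin{equation}\label{M2plane_e}
M_2=\frac1{1920}\sum_{d=1}^{\infty}\big(15d^4-42d^3+21d^2-2d\big)\frac{(3d)!}{d!^3}x^{-3d-1}.
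\end{equation}

\appendix

\section{Low-Degree Numbers}

The right-hand side of~\eqref{plane_e} expands as $q^3+57q^4+2322q^5+\ldots$, while $Q=q+6q^2+63q^3+\ldots$ The formula thus recovers
the absence of elliptic lines and conics and the uniqueness of the osculating cubic.

The coefficients of $x^{-3d-1}$ in the four terms on the right-hand side of~\eqref{g2_e} are:
$$\begin{array}{c|rrrrr}
d&1&2&3&4&5\\ \hline
\hbox{first}&-1/40&-3/4&231&213675/8&1828827\\
\hbox{second}&1/40&51/2&2583&1328181/8&8590518\\
\hbox{third}&0&-471/8&-26367/4&-1785271/4&-23899524\\
\hbox{fourth}&0&273/8&15111/4&1014399/4&13482234\\ \hline
\hbox{sum}&0&0&0&14&2055
\end{array}$$
Only the vanishing of the first sum was used in deriving~\eqref{M2plane_e}. The vanishing of the next two is an independent check, as
there are no conics or cubics of genus~$2$. Since $z^{-13}=x^{-13}(1+26q+\ldots)$, we obtain the following table. Its first row agrees
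with~\cite{McS}.
$$\begin{array}{c|rrrrr}
d&1&2&3&4&5\\ \hline
T_{0,d}&1&1&4&26&217\\
T_{1,d}&0&0&1&39&1089\\
T_{2,d}&0&0&0&14&1691
\end{array}$$

\end{document}
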